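# Random Mosaics with Markovian Transects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which finite Markov chains can occur as the restriction of a random colouring of the plane to every line. This existence problem goes back to Pielou, Bartlett and Switzer, and the known results are constructions. We prove two kinds of converse. First, we give a finite system of linear equations for nonnegative unknowns, the *square condition*, whose solvability is necessary and sufficient in each of three settings: for arbitrary random fields when length is measured in the $\ell^1$ norm, for all norms at once, and for isotropic polygonal mosaics with independent crossing angles. For a birth and death chain the condition says that the rates are monotone. Second, we show with no regularity assumption that the isotropic existence problem has a negative answer in general. There is a reversible three-state generator $Q$ for which even the transition probabilities $e^{|x-y|Q}$ belong to no planar random field.

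## 1. Introduction

Vegetation patterns, sedimentary rocks and other patchy media are commonly modelled as random colourings of the plane or of space. Often they can be observed only along a line, such as a survey transect or a borehole, and the simplest model for the colours seen there is a Markov chain. Pielou [Pi] proposed the Markov property of transects as a definition of a random mosaic. The models of Carle and Fogg [CF], which are widely used in hydrogeology, prescribe a matrix exponential for the transition probabilities in every direction.

It is not clear that such prescriptions are consistent, because different lines cross one another. Bartlett [Ba] raised the question of existence. Switzer [Sw] gave an example by colouring the cells of a Poisson line tessellation independently. In his example the colour entered at a jump does not depend on the colour that was left, except that the two differ. Applications call for chains with more structure, for instance chains in which certain colours never touch. We therefore ask whether every reversible chain can occur, and if not, which ones can.

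### 1.1 Markovian transects

Let $S$ be a finite set of at least two colours, and let $Q=(q_{ij})$ be an irreducible Markov generator on $S$ with stationary law $p$. Put $q_i=-q_{ii}$. A line can be traversed in either direction, so we must assume that $Q$ is reversible. For $i\ne j\ne k$, where $i=k$ is allowed, we set

$$c_{ij}=p_iq_{ij}=c_{ji},\qquad w_{ijk}=p_iq_{ij}q_{jk}=w_{kji}.$$

The *transition graph* $G$ has vertex set $S$, and $i,j$ are joined when $q_{ij}>0$.

**Definition 1.1 (i)** A *random field* is any family $\phi=(\phi(x):x\in\mathbb R^2)$ of $S$-valued random variables. It *realizes* $Q$ for the norm $\|\cdot\|$ if, for all $x,v\in\mathbb R^2$, the process $t\mapsto\phi(x+tv)$ has the finite-dimensional laws of the stationary chain with generator $\|v\|Q$. In particular,

$$\mathbb P\big(\phi(x)=i,\ \phi(y)=j\big)=p_i\,\big(e^{\|x-y\|Q}\big)_{ij}.\tag{1.1}$$

**(ii)** A *polygonal mosaic* is a random field given by a locally finite planar graph with straight edges, whose faces are coloured so that the two sides of each edge differ. Isolated vertices, and vertices of degree two with collinear edges, are suppressed. We require the sum of the degrees of the vertices in a bounded set to have finite mean. The mosaic is *isotropic* if its law is invariant under translations and rotations.

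**(iii)** An isotropic polygonal mosaic has *independent angles* if, given the colours along the horizontal axis, the angles $\alpha\in(0,\pi)$ at which the edges cross the axis are independent, with density $\frac12\sin\alpha$. ∎

The sine density is forced by isotropy, so the content of (iii) is the independence. The Euclidean norm gives the isotropic model. The $\ell^1$ norm gives the separable model, whose transition matrix is $e^{|v_1|Q}e^{|v_2|Q}$.

### 1.2 The square condition

Write the colours at the four corners of a small square in cyclic order. Two consecutive sides form a path, and we would like it to show the colours $i\ne j\ne k$ with the same weight $w_{ijk}$ as a straight path. The difficulty is that one distribution on squares has to serve all four corners.

**Definition 1.2** We say that $Q$ satisfies the *square condition* if there is a function $m:S^4\to[0,\infty)$, invariant under cyclic shifts and reversal of its arguments, such that

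$$\sum_{l\in S}m(i,j,k,l)=w_{ijk}\qquad\text{whenever } i\ne j\ne k.\tag{1.2}$$

∎

This is a linear feasibility problem in $|S|^4$ unknowns. Our first main result is the following characterization.

**Theorem 1.1** *The following statements are equivalent.*

**(i)** *$Q$ satisfies the square condition.*

**(ii)** *For every norm, $Q$ is realized by a translation invariant polygonal mosaic.*

**(iii)** *For the $\ell^1$ norm, $Q$ is realized by some random field.*

**(iv)** *For the Euclidean norm, $Q$ is realized by an isotropic polygonal mosaic with independent angles.*

**Example 1.1 (i)** If $q_{ij}=\lambda p_j$ for $i\neq j$, then $m(i,j,k,l)=\lambda^2p_ip_jp_kp_l$ solves (1.2). These are Switzer's chains, and they include all two-state chains.

**(ii)** If $G$ has no cycle of length three or four, the square condition is equivalent to

$$q_j\le q_{ij}+q_{ji}\qquad\text{for all ordered pairs of neighbours } i,j.\tag{1.3}$$

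Hence a birth and death chain satisfies it exactly when its birth rates are nonincreasing and its death rates are nondecreasing.

**(iii)** If $|S|=3$, the square condition is equivalent to

$$w_{ijk}\le w_{jik}+w_{ikj}+w_{jij}\qquad\text{for all orderings } (i,j,k) \text{ of } S.\tag{1.4}$$

Parts (ii) and (iii) are verified in the Appendix. ∎

**Remark 1.1** In Theorem 1.1(iii) the field need not be stationary, measurable, or a Markov field. The proof of (iii)⇒(i) uses only the laws of three collinear points in the unit square, on lines of slope $0$, $\infty$ or $\pm1$. By (iii)⇒(ii), a chain that can be realized for the $\ell^1$ norm can be realized for every norm. ∎

### 1.3 Arbitrary fields in the Euclidean plane

Theorem 1.1(iv) leaves room for isotropic realizations with curved boundaries or dependent angles. Our next result shows that no such device realizes every chain. Three colours are enough, and by Example 1.1(i) two are not.

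**Theorem 1.2** *Let $S=\{-1,0,1\}$ and $0<\varepsilon\le10^{-4}$, and let*

$$q_{0,\pm1}=\tfrac12,\qquad q_{\pm1,0}=\varepsilon,\qquad q_{1,-1}=q_{-1,1}=0.$$

*No random field satisfies (1.1) for the Euclidean norm. The same is true for all reversible generators sufficiently close to $Q$, including those with all rates positive.*

By a linear change of coordinates and restriction to a plane, Theorem 1.2 extends to every ellipsoidal norm in every dimension $d\ge2$. Thus a model of the type used in [CF] can be inconsistent already at the level of two-point probabilities.

There is also an obstruction that depends only on which colours may touch.

**Theorem 1.3** *Suppose that $G$ has no cycle of length at most six, and has more edges than vertices. Then, whatever the rates and the norm, no random field realizes $Q$.*

Together with (1.3), this shows that simple random walk on a regular graph of degree at least two and girth at least seven is realizable exactly when the graph is a cycle.

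**Remark 1.2** We do not know whether the square condition is necessary in the Euclidean plane when no assumption is made on the angles. For the chain of Theorem 1.2, a realization exists when $\varepsilon\ge\frac12$. For $10^{-4}<\varepsilon<\frac12$ we exclude only the mosaics of Theorem 1.1(iv). ∎

### 1.4 Earlier work and plan of the paper

The closest earlier work is that of Arak and Surgailis [AS1], [AS2]. They constructed consistent polygonal Markov fields with Markovian transects, for vertex weights that satisfy suitable balance relations. On the square lattice, Pickard [Pk] built Markov fields from a law on $2\times2$ blocks. Schreiber and van Lieshout [SL] and van Lieshout [L] developed discrete polygonal fields on fixed line arrangements.

The existence part of Theorem 1.1 is a version of these constructions, and we claim no novelty for its mechanism. We write it as a product of Kikuchi's type [K] on a Poisson line arrangement, in the spirit of Baxter's models on arbitrary arrangements [Bx]. Independence of crossing angles is a familiar hypothesis in the work of Ambartzumian [Am].

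The new results are the implications (iii)⇒(i) and (iv)⇒(i), which assume no Markov field structure, and Theorems 1.2 and 1.3. Positive definiteness is known to be insufficient for the existence of a categorical field, and we refer to [Ar], [CKG] and [ELMM] for the realizability of two-point models. We are not aware of an earlier reversible chain that was shown to be unrealizable.

Section 2 proves (i)⇒(ii) and (i)⇒(iv). The implication (ii)⇒(iii) is trivial. Sections 3 and 4 prove (iii)⇒(i) and (iv)⇒(i). Theorems 1.2 and 1.3 are proved in Section 5, and the Appendix treats Example 1.1.

## 2. Construction of the Mosaic

**Notation 2.1** A quadruple in $S^4$ is *singular* if some three cyclically consecutive entries $a,b,c$ satisfy $a\ne b\ne c$. Every other quadruple is either constant or *straight*, that is, of the form $(i,i,j,j)$ or $(i,j,j,i)$ with $i\ne j$. Only singular quadruples occur in (1.2), so we always take $m=0$ on the others. A function on $S^4$ is *symmetric* if it is invariant under cyclic shifts and reversal. ∎

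Suppose that $m$ is a symmetric solution of (1.2) and $i\ne j$. Then

$$m(a,i,j,d)>0\quad\Longrightarrow\quad q_{ij}>0.\tag{2.1}$$

Indeed, the quadruple is not straight, so $a\ne i$ or $d\ne j$. Its weight is therefore at most $w_{aij}$ or $w_{ijd}$.

### 2.1 The law at a crossing

**Lemma 2.1** *Assume the square condition. For small $\varepsilon>0$, put $P=I+\varepsilon Q$. There is a symmetric probability measure $\mu$ on $S^4$ such that*

$$\sum_l\mu(i,j,k,l)=p_iP_{ij}P_{jk}\qquad\text{for all } i,j,k\in S.\tag{2.2}$$

**Proof** Put $\mu=\varepsilon^2m$ on singular quadruples. For $i\ne j$, put

$$\mu(i,i,j,j)=\mu(i,j,j,i)=\varepsilon c_{ij}-\varepsilon^2\sum_{a,d}m(a,i,j,d).$$

The right-hand side is symmetric in $i,j$, and by (2.1) it is nonnegative for small $\varepsilon$. The mass assigned so far is $O(\varepsilon)$. We may therefore choose $\mu(i,i,i,i)\ge0$ so that each coordinate has law $p$.

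For $i\ne j\ne k$, equation (2.2) is (1.2). For $j\ne k$, our choice of the straight weights gives

$$\sum_{a,d}\mu(a,j,k,d)=p_jP_{jk}=\sum_a p_aP_{aj}P_{jk}.$$

Subtracting the terms with $a\ne j$ gives (2.2) for $i=j\ne k$. The case $i\ne j=k$ follows by reversal. The case $i=j=k$ follows because the second coordinate has law $p$. ∎

### 2.2 Colouring a line arrangement

Fix a locally finite family of lines, no three of which meet at a point. It divides the plane into cells, edges and vertices. Let $\nu_{ij}=p_iP_{ij}$, and set

$$\hat\nu(a,b)=\frac{\nu_{ab}}{p_ap_b},\qquad
\hat\mu(a,b,c,d)=\mu(a,b,c,d)\,\frac{p_ap_bp_cp_d}{\nu_{ab}\nu_{bc}\nu_{cd}\nu_{da}}.$$

If the denominator vanishes then so does $\mu$, and we put $\hat\mu=0$.

Let $D$ be a nonempty bounded open convex set, and let $\sigma$ be a colouring of the cells that meet $D$. Define

$$\mathsf P_D(\sigma)=\prod_f p(\sigma_f)\ \prod_e\hat\nu(\sigma_e)\ \prod_z\hat\mu(\sigma_z).\tag{2.3}$$

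The products run over the cells, edges and vertices that meet $D$. Here $\sigma_e$ is the pair of colours beside $e$, and $\sigma_z$ lists the four colours around $z$ in cyclic order. By symmetry, (2.3) does not depend on where this list starts or on its orientation.

**Lemma 2.2** *$\mathsf P_D$ is a probability measure. If $D'\subset D$, then $\mathsf P_{D'}$ is a marginal of $\mathsf P_D$.*

**Proof** *(Step 1)* It suffices to prove the second assertion, since we may then take $D'$ inside one cell.

Only finitely many cells, edges and vertices meet $D$. We may replace $D'$ and $D$ by slightly smaller convex polygons that meet the same ones and satisfy $\overline{D'}\subset D$. After a small perturbation, their sides are in general position with respect to each other and to the arrangement. Now $D'$ is obtained from $D$ by finitely many cuts along lines, and it is enough to treat one cut. We choose coordinates in which it removes the part of $D$ above a horizontal line.

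*(Step 2)* Say that a cell, edge or vertex is *born* at the lowest point of the closure of its intersection with $D$. The cut removes exactly the objects born at or above its height. Apart from the birth of the first cell at the lowest point of $D$, births are of two kinds.

- Where a line enters $D$ going upward, one edge and one cell are born. If the older cell beside this edge has colour $a$, summing their factors over the new colour $d$ gives $\sum_dp_d\hat\nu(a,d)=1$.
- At a vertex, the vertex itself, its two upper edges and its upper cell are born. Let $a,b,c$ be the colours of its left, lower and right cells. If $\nu_{ab}\nu_{bc}=0$, an older factor in (2.3) vanishes. Otherwise (2.2) gives

$$\sum_d p_d\,\hat\nu(a,d)\,\hat\nu(c,d)\,\hat\mu(a,b,c,d)=\frac{p_b}{\nu_{ab}\nu_{bc}}\sum_d\mu(a,b,c,d)=1.$$

Summing out the removed cells in the reverse order of their births proves the lemma. ∎

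By Kolmogorov's theorem, the measures $\mathsf P_D$ define a random colouring of all the cells.

Consider a segment that avoids the vertices and crosses the lines transversally, with its endpoints inside cells. Let $\sigma_0,\dots,\sigma_n$ be the colours of the cells it visits. Applying (2.3) to a thin convex neighbourhood of the segment shows that their law is

$$p_{\sigma_0}P_{\sigma_0\sigma_1}\cdots P_{\sigma_{n-1}\sigma_n}.\tag{2.4}$$

### 2.3 Proof of (i)⇒(ii) and (i)⇒(iv)

Every centrally symmetric planar convex body is a zonoid [S, §3.5]. Hence every norm can be written as $\|v\|=\int|u\cdot v|\,\theta(du)$, for a finite measure $\theta$ on the unit circle. Take the lines $\{x:u\cdot x=s\}$, where the pairs $(u,s)$ form a Poisson process of intensity $\varepsilon^{-1}\theta(du)\,ds$.

Colour the cells as in Section 2.2, and erase the edges that separate equal colours. The result is a translation invariant polygonal mosaic.

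Along $t\mapsto x+tv$, the lines are crossed at the points of a Poisson process of rate $\|v\|/\varepsilon$. By (2.4), the successive colours form a stationary $P$-chain that is independent of the lines. The transect is therefore the stationary chain with generator $\varepsilon^{-1}\|v\|(P-I)=\|v\|Q$. This proves (ii).

For the Euclidean norm we take $\theta$ uniform, and the mosaic is isotropic. The angles at which the Poisson lines cross the axis are independent with density $\frac12\sin\alpha$. They are also independent of the crossing points and of the colours. This proves (iv). ∎

## 3. Necessity for the $\ell^1$ Norm

Let $\phi$ realize $Q$ for the $\ell^1$ norm. We will read off $m$ from the small squares of a dyadic grid. The key point is that the indicator of a two-jump event becomes bilinear in the two steps.

**Notation 3.1** At *level* $n$ we divide $[0,1]^2$ into closed square cells of side $\delta=2^{-n}$. Each cell has four *children* at the next level. A side of a cell is a *jump edge* if $\phi$ differs at its endpoints. A cell is *singular* if the quadruple of its corner colours is singular, and *regular* otherwise. Let $V_n$ be the number of singular cells at level $n$. ∎

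**Proof of (iii)⇒(i)** *(Step 1)* We first bound the number of singular cells. Let $h(r)$ be the probability that the stationary chain has different values at times $0$ and $r$. Then $h(r)=r\sum_ip_iq_i+O(r^2)$. For any three colours,

$$\mathbf 1(a\ne b\ne c)\le\mathbf 1(a\ne b)+\mathbf 1(b\ne c)-\mathbf 1(a\ne c).$$

The diagonal of a cell has length $2\delta$. Applying the inequality at each corner gives

$$\mathbb P(\text{a given cell is singular})\le4\big(2h(\delta)-h(2\delta)\big)\le C\delta^2.\tag{3.1}$$

In a regular cell, the side opposite a jump edge is also a jump edge. A horizontal jump edge therefore propagates through a column of regular cells, and a vertical one through a row. Such a column and row cannot meet in a regular cell. Consequently:

(∗) *On the grid points of a rectangle made of regular cells, $\phi$ depends on only one coordinate.*

In particular, every singular cell has a singular child. So $V_n$ increases to a limit $V$, and $\mathbb EV\le C$ by (3.1).

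*(Step 2)* We next describe $\phi$ near a singular cell. Almost surely, $V_n=V$ for all $n\ge n_0$, where $n_0$ is random. From then on each singular cell has exactly one singular child, and regular cells have none. The singular cells thus form $V$ nested sequences, each shrinking to a point.

By (3.1), the probability that some singular cell of level $n$ touches a fixed grid line is $O(2^{-n})$. Hence, almost surely, no limit point has a dyadic coordinate.

The same reasoning applies to the jump edges on a fixed grid line. Their number is nondecreasing in $n$ and has bounded mean. Almost surely, on every grid line, they eventually form finitely many nested sequences.

Let $D_n$, $n\ge n_0$, be a sequence of singular cells shrinking to $z$. Then $D_n$ is the only singular cell of level $n$ inside $D=D_{n_0}$. A horizontal jump edge in $D$ outside the column of $D_n$ propagates to the bottom side of $D$. Each nested sequence of jump edges on that side either lies in the column of $D_n$, or shrinks to an abscissa different from $z_1$.

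For large $n$, the two columns adjacent to that of $D_n$ therefore contain no horizontal jump edge in $D$. Likewise the two adjacent rows contain no vertical jump edge. We conclude:

(∗∗) *For all large $n$, each of the four cells diagonally adjacent to a singular cell has a single colour at its corners.*

*(Step 3)* Fix $i\ne j\ne k$. For an interior grid point $x$, put

$$I_x(u,v)=\mathbf 1\big(\phi(x-\delta u)=i,\ \phi(x)=j,\ \phi(x+\delta v)=k\big).$$

We claim that almost surely, for all large $n$ and all such $x$,

$$I_x(e_1+e_2,\,e_1+e_2)=\sum_{a,b=1}^2I_x(e_a,e_b).\tag{3.2}$$

Suppose first that the four cells around $x$ are regular. By (∗), $\phi$ depends there only on one coordinate $x_a$. Both sides of (3.2) then equal $I_x(e_a,e_a)$. This holds at every level.

Now let $n$ be large, and suppose that one of the four cells is singular. We use (∗∗).

- If it is the northeast cell, then $\phi$ is constant on the southwest cell, and both sides vanish. The case of the southwest cell is symmetric.
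- If it is the southeast cell, then
$$\phi(x-\delta e_1)=\phi(x)=\phi(x+\delta e_2),$$
$$\phi(x-\delta e_1-\delta e_2)=\phi(x-\delta e_2),\qquad \phi(x+\delta e_1+\delta e_2)=\phi(x+\delta e_1).$$
Both sides equal $I_x(e_2,e_1)$. The case of the northwest cell is symmetric.

This proves the claim.

*(Final Step)* At every level, (3.2) fails at no more than $4V$ points. We sum (3.2) over $x$ and take expectations. By dominated convergence, the difference of the two sides tends to zero.

For collinear triples, the hypothesis gives

$$\mathbb E\,I_x(v,v)=w_{ijk}\|v\|_1^2\,\delta^2+O(\delta^3).$$

The left-hand side thus contributes $4w_{ijk}$, and each of the two terms with $a=b$ contributes $w_{ijk}$. Hence

$$\lim_{n\to\infty}\sum_x\mathbb E\big[I_x(e_1,e_2)+I_x(e_2,e_1)\big]=2w_{ijk}.\tag{3.3}$$

The two terms in (3.3) describe the two paths from the southwest corner of a cell to its northeast corner. The sum omits $O(2^n)$ boundary cells, which are negligible by (3.1). The reflections of the unit square preserve our hypothesis, so (3.3) also holds for paths that start at any other corner.

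The corners of a cell can be read cyclically in eight ways. Let $8m_n(a,b,c,d)$ be the expected number of pairs consisting of a singular cell of level $n$ and a reading of it that gives $(a,b,c,d)$. Then $m_n$ is symmetric and bounded, and (3.3) shows that

$$\sum_lm_n(i,j,k,l)\longrightarrow\tfrac18\cdot4\cdot2w_{ijk}=w_{ijk}.$$

Any limit point of $m_n$ is a symmetric solution of (1.2). ∎

## 4. Necessity for Mosaics with Independent Angles

Let $\phi$ be a mosaic as in Theorem 1.1(iv). We will read off $m$ from its vertices. The edges and the pairs of vertices determine only countably many directions. By isotropy, almost surely none of them is horizontal.

**Notation 4.1** A *corner* is a sector of angle $\vartheta<\pi$ between two consecutive edges at a vertex. An *oriented corner* is a corner together with an ordering of its two edges. It has *type* $(i,j,k)$ if the sector has colour $j$, and the colours across its first and second edges are $i$ and $k$. Let $\gamma_{ijk}(d\vartheta)$ be the mean number per unit area of oriented corners of this type with angle in $d\vartheta$. ∎

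**Proof of (iv)⇒(i)** *(Step 1)* We show that

$$\gamma_{ijk}(d\vartheta)=\pi\,w_{ijk}\sin\vartheta\,d\vartheta.\tag{4.1}$$

Extend a horizontal segment from each vertex, to the left and to the right, up to the nearest edges. This divides the faces into trapezoids, some of which may be triangles or unbounded. A vertex of degree $d$ lies on the top or bottom of at most $d+2$ trapezoids.

Let $T$ be a trapezoid whose left and right sides make angles $\alpha\ne\beta$ with the horizontal. Its width is an affine function of the height, with slope $\cot\beta-\cot\alpha$. We assign $T$ to the vertex on its narrow end, and put

$$F_r(T)=r^{-1}|\cot\alpha-\cot\beta|\ \mathrm{Leb}\{y:\ T\text{ has width less than } r\text{ at height } y\}.$$

Then $0\le F_r(T)\le1$. As $r\to0$, $F_r(T)$ tends to $1$ if the narrow end is a single point, and to $0$ otherwise.

Fix a bounded measurable function $g$. We sum $g(|\alpha-\beta|)F_r(T)$ over the trapezoids of colour $j$ that have colour $i$ on their left and colour $k$ on their right. By translation invariance, the mean of this sum per unit area can be computed on the horizontal axis. There, intervals of length $s$ with these colours have intensity $w_{ijk}e^{-q_js}ds$. By the independence of the angles, the mean equals

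$$\frac{w_{ijk}}r\int_0^re^{-q_js}ds\ \cdot\ \frac14\int_0^\pi\!\!\int_0^\pi g(|\alpha-\beta|)\,|\sin(\alpha-\beta)|\,d\alpha\,d\beta.$$

As $r\to0$, this tends to

$$\frac{w_{ijk}}2\int_0^\pi g(\vartheta)(\pi-\vartheta)\sin\vartheta\,d\vartheta.$$

We can also compute the limit by dominated convergence, since the degrees have finite mean sum. The limit counts the oriented corners of type $(i,j,k)$ whose two edges lie on the same side of the horizontal line through the vertex, with the first edge on the left. A uniformly rotated corner of angle $\vartheta$ is in this position with probability $(\pi-\vartheta)/(2\pi)$. The limit therefore equals

$$\int g(\vartheta)\,\frac{\pi-\vartheta}{2\pi}\,\gamma_{ijk}(d\vartheta).$$

This proves (4.1). In particular, $\gamma_{ijk}$ has total mass $2\pi w_{ijk}$.

*(Step 2)* We claim that almost surely no vertex has three edges in an open half-plane bounded by a line through that vertex.

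Otherwise, by isotropy, the vertices with three upward edges have positive intensity. For each such vertex there is a $c>0$ with the following property. For small $r$, every horizontal line at height less than $cr$ above the vertex crosses three consecutive edges of it within a length $r$.

Let $N(r)$ be the mean number, per unit length of the axis, of triples of consecutive jumps that span a length less than $r$. Fatou's lemma gives $\liminf_{r\to0}N(r)/r>0$. For a finite Markov chain, however, $N(r)=O(r^2)$. This proves the claim.

*(Final Step)* By Step 2, only four kinds of vertex occur. We assign to each a measure on $S^4$.

- *Degree four.* All four angles are less than $\pi$. If the colours are $a,b,c,d$ in cyclic order, we put mass $1$ on $(a,b,c,d)$.
- *Degree three, with one angle equal to $\pi$.* If the flat sector has colour $k$ and the corners have colours $i,j$, we put mass $1$ on $(i,j,k,k)$.
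- *Degree three, with all angles less than $\pi$.* If the colours are $i,j,k$, we put mass $\frac12$ on each of $(i,j,k,k)$, $(j,k,i,i)$ and $(k,i,j,j)$.
- *Degree two.* If the corner has colour $j$ and the other sector has colour $i$, we put mass $1$ on $(i,j,i,i)$.

Now sum the images of this measure under the eight symmetries of the square. In each case, for $i\ne j\ne k$, the resulting mass of $\{(i,j,k)\}\times S$ is the number of oriented corners of type $(i,j,k)$ at the vertex.

Let $2\pi m$ be the mean of these symmetrized measures per unit area. Then $m$ is symmetric, and it satisfies (1.2) by (4.1). This completes the proof of Theorem 1.1. ∎

## 5. Proofs of Theorems 1.2 and 1.3

### 5.1 Proof of Theorem 1.2

The idea is that large regions of colours $1$ and $-1$ must be separated by long films of colour $0$. These films correlate the colour $0$ over distances at which (1.1) allows almost no correlation.

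Suppose that $\phi$ satisfies (1.1). We have $p_0=\varepsilon/(1+\varepsilon)$. The identity function on $S$ is an eigenfunction of $Q$ with eigenvalue $-\varepsilon$. The indicator of the state $0$ is a two-state chain with rates $1$ and $\varepsilon$. A change of sign requires two jumps. For $r=|x-y|$, these three facts give

$$\mathbb E\,\phi(x)\phi(y)=(1-p_0)e^{-\varepsilon r},$$

$$\mathbb P\big(\phi(x)=\phi(y)=0\big)\le\varepsilon^2+\varepsilon e^{-r},\qquad
\mathbb P\big(\phi(x)\phi(y)=-1\big)\le\tfrac14\varepsilon r^2.$$

Consider the two rows of points $x_t=(t/4,0)$ and $x'_t=(t/4,9)$, for $t=0,\dots,48$. Put

$$U=\phi(x_{48})-\phi(x_0),\qquad Z=\#\{t:\phi(x_t)=0\},\qquad F=\#\{t<48:\phi(x_t)\phi(x_{t+1})=-1\},$$

and define $U',Z',F'$ in the same way from the second row. If $U\ne0$ and $F=0$, then $Z\ge1$. Since $UU'\le4$, it follows that

$$UU'\le4ZZ'+4F+4F'.\tag{5.1}$$

The two rows span a rectangle with sides $12$ and $9$, whose diagonal is $15$. For $\varepsilon\le10^{-4}$ we obtain

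$$\mathbb E\,UU'=2(1-p_0)\big(e^{-9\varepsilon}-e^{-15\varepsilon}\big)\ge11\varepsilon,$$

$$4\,\mathbb E\,ZZ'\le4\cdot49^2\big(\varepsilon^2+\varepsilon e^{-9}\big)\le3\varepsilon,$$

$$4\,\mathbb E(F+F')\le8\cdot48\cdot\frac{\varepsilon}{64}=6\varepsilon.$$

These bounds contradict (5.1).

The expectations above are finite linear combinations of the probabilities (1.1), so they depend continuously on $Q$. The contradiction therefore persists for nearby generators. ∎

### 5.2 Proof of Theorem 1.3

Suppose that $\phi$ realizes $Q$. For $x,y\in\mathbb Q^2$, almost surely the restriction of $\phi$ to the rational points of the segment $[x,y]$ agrees with a step function. This function has finitely many jumps, none at a rational point. Its successive values form a walk $W(x,y)$ in $G$. Subdividing the segment at a rational point splits this walk into two consecutive pieces.

*(Step 1)* We show that, for any rational points $x,y,z$, the closed walk $W(x,y)W(y,z)W(z,x)$ is almost surely null-homotopic in $G$.

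Divide the triangle into $n^2$ congruent triangles. Each of the $O(n^2)$ small sides carries three or more jumps with probability $O(n^{-3})$. With probability $1-O(1/n)$, the walk around every small triangle therefore has length at most six. Since $G$ has no cycle of length at most six, all these walks are null-homotopic. Then so is the walk around the large triangle. Now let $n\to\infty$.

*(Step 2)* Let $\mathcal T$ be the universal covering tree of $G$. Since $G$ has more edges than vertices, its fundamental group is free of rank at least two. Thus $\mathcal T$ is nonamenable.

The lifted chain on $\mathcal T$ is reversible, and its weights and edge rates are bounded above and below by positive constants. Such a chain on a nonamenable graph of bounded degree has a spectral gap. This follows from [W, Theorem 10.3], applied to $I+\eta Q$ for small $\eta$. Hence its transition probabilities at time $t$ are at most $Ke^{-\kappa t}$, for some constants $K$ and $\kappa>0$.

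Let $d(x,y)$ be the distance in $\mathcal T$ between the endpoints of a lift of $W(x,y)$. Counting the vertices of a ball, and enlarging $K$, we obtain

$$\mathbb P\big(d(x,y)\le r\big)\le K^{r+1}e^{-\kappa\|x-y\|}.\tag{5.2}$$

*(Final Step)* Let $R$ be a large integer, and consider the triangle with vertices $0$, $Re_1$ and $Re_2$. By Step 1, the walk around it lifts to a closed walk in $\mathcal T$. The lifts of the three sides are subtrees that intersect in pairs. They therefore have a common vertex $u$.

The lattice points divide the boundary of the triangle into $3R$ segments. The number of jumps on each is dominated by a Poisson variable with a fixed mean. With probability tending to one, none carries more than $\sqrt R$ jumps. In that case each side contains a lattice point whose lift is within distance $\sqrt R$ of $u$.

One coordinate of the point chosen on the hypotenuse is at least $R/2$. So two of the three points, say $x$ and $y$, satisfy $\|x-y\|_\infty\ge R/2$. Step 1, applied to $x$, $y$ and the common endpoint of their sides, shows that $d(x,y)\le2\sqrt R$.

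By (5.2), the probability that such a pair of lattice points exists is at most

$$9R^2K^{2\sqrt R+1}e^{-cR},$$

for some $c>0$. This tends to zero, which is a contradiction. ∎

## Appendix A. Solving the Square Condition

**Proof of Example 1.1(ii)** Let $i\ne k$ be neighbours of $j$. If $m(i,j,k,l)>0$, then by (2.1) the colour $l$ is equal or adjacent to each of $i$ and $k$. Since $G$ has no cycle of length three or four, $l=j$. Thus

$$m(j,i,j,k)=m(i,j,k,j)=w_{ijk}.$$

Equation (1.2) for the triple $(j,i,j)$ now gives

$$c_{ij}(q_j-q_{ji})=\sum_{k\ne i,j}w_{ijk}\le w_{jij}=c_{ij}q_{ij},$$

which is (1.3).

Conversely, assume (1.3). Put $m(i,j,k,j)=w_{ijk}$ for distinct $i,j,k$, and

$$m(j,i,j,j)=w_{jij}-\sum_{k\ne i,j}w_{ijk}\ge0.$$

Extend these values by symmetry, and set all others to zero. This solves (1.2). ∎

**Proof of Example 1.1(iii)** For $\{i,j,k\}=S$, write

$$W_j=w_{ijk},\qquad t_k=m(i,j,k,k),\qquad s_j=m(i,j,k,j).$$

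For triples of distinct colours, (1.2) reads $W_j=t_i+t_k+s_j$. For the triple $(j,i,j)$, it can be met by a choice of $m(j,i,j,j)$ exactly when $s_j\le w_{jij}$. These relations imply $t_k\le W_i$ and $t_i\le W_k$, and hence (1.4).

Conversely, assume (1.4). If $W_i,W_j,W_k$ satisfy the triangle inequalities, take all $s_j=0$ and $t_k=\frac12(W_i+W_j-W_k)$. Otherwise $W_j>W_i+W_k$ for one $j$, and we take

$$t_k=W_i,\qquad t_i=W_k,\qquad t_j=s_i=s_k=0,\qquad s_j=W_j-W_i-W_k.$$

By (1.4), $s_j$ is at most $w_{jij}$ and at most $w_{jkj}$, as required. ∎
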